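\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Cbs}{\mathcal C_{\mathrm{bs}}}
\newcommand{\Eh}{\widehat E}
\newcommand{\Bc}{\overline B}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\Am}{\textup{(A3$^-$)}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }
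\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\capa}{cap}

\begin{document}

\title[The invariance principle and its converse]{Necessary and sufficient conditions in the invariance principle on trees and resistance spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athreya, L\"ohr and Winter proved that variable speed motions on metric trees converge if the trees converge Gromov-Hausdorff-vaguely and their edge lengths are locally bounded. Croydon obtained convergence on general resistance spaces under a condition which makes the limit recurrent. We prove an invariance principle on resistance spaces which contains both results and allows transient and explosive limits. Its new hypothesis is that the conductance from the root to infinity converges. For trees, and for recurrent limits, all our hypotheses are also necessary, including the convergence of the spaces. This holds for convergence in path space and for convergence of the finite dimensional distributions. For arbitrary irreducible conservative limits, the hypotheses become necessary and sufficient once parts of the spaces may be removed. Finally, for probability measures and a non-trivial limit, convergence of the finite dimensional distributions is equivalent to pointed Gromov-weak convergence, with no diameter bound and no local compactness.
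\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result (Theorem~\ref{T:main})}

In 1963 Stone \cite{Sto63} showed that one-dimensional Markov processes on natural scale depend continuously on their speed measures. Athreya, L\"ohr and Winter \cite[Theorem~1]{ALW17} carried this over to metric trees. They obtain convergence in path space, up to explosion, from Gromov-Hausdorff-vague convergence and a local bound on the edge lengths. They obtain convergence of the finite dimensional distributions (f.d.d.) from Gromov-vague convergence and a bound on the diameters. Croydon \cite{Cro18} then proved path-space convergence on general resistance spaces, under a non-explosion condition which forces the limit to be recurrent. Neither theorem contains the other, and both give only sufficient conditions.

The aim of this paper is to find the exact conditions. We first describe the spaces and the modes of convergence.

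\begin{definition}[Measured resistance spaces]\hfill
\begin{enumerate}
\item Let $\F$ be a linear space of real functions on a set $F$ which contains the constants and separates points. A non-negative symmetric bilinear form $\E$ on $\F$ is a \emph{resistance form} if $\E(f):=\E(f,f)$ vanishes exactly on the constants, $\F/\R$ is complete, truncation to $[0,1]$ preserves $\F$ and does not increase $\E$, and
\[
 r(x,y):=\sup\{|f(x)-f(y)|^2:\ \E(f)\le1\}
\]
is always finite. Then $r$ is a metric, and it determines the form.
\item A \emph{measured resistance space} $\X=(F,r,\rho,\nu)$ consists of such a space, assumed complete and separable, a root $\rho\in F$, and a boundedly finite measure $\nu$ of full support. We write $B(L)$ and $\Bc(L)$ for the open and closed balls around $\rho$, and put $\E_1(f,g):=\E(f,g)+\int fg\,d\nu$.
\item The space is \emph{regular} if it is Heine-Borel and $\F_c:=\F\cap\mathcal C_c(F)$ is uniformly dense in $\mathcal C_c(F)$. In this case the $\E_1$-closure $\D$ of $\F_c$ is a regular Dirichlet space. Its Hunt process $X$, started at $\rho$, is the \emph{speed-$\nu$ motion}. It is \emph{irreducible} if it hits each point with positive probability.
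\end{enumerate}
\end{definition}

As in \cite{ALW17}, a \emph{metric tree} is a Heine-Borel space which satisfies the four point condition and contains the branch point of any three of its points. Its metric is a resistance metric, and $X$ is the process of \cite{ALW17} run at twice the speed.\footnote{The construction in \cite{ALW17} also rests on regularity. We list it as an assumption because it can fail, for instance on the star with edges of lengths $1,2,3,\dots$} Motions on metric trees and recurrent motions are always irreducible (Lemma~\ref{L:irred}).

Let $\X,\X_1,\X_2,\dots$ be measured resistance spaces. Objects belonging to $\X_n$ carry an index $n$. An \emph{embedding} is a complete separable metric space $(E,d)$ which contains isometric copies of $F,F_1,F_2,\dots$ with $\rho_n\to\rho$. Let $\Eh:=E\cup\{\infty\}$, where the neighbourhoods of $\infty$ are the complements of bounded sets. For Heine-Borel $E$ this is the one-point compactification. Processes sit at $\infty$ after their lifetimes. Let $\Cbs$ be the space of bounded continuous functions on $E$ with bounded support, extended by $0$ at $\infty$. \emph{Vague} convergence of measures is tested against $\Cbs$. For a path $w$ in $\Eh$, put
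\[
 S_t(w):=\sup_{s\le t}d(\rho,w_s)\in[0,\infty],\qquad \zeta(w):=\inf\{t:\ S_t(w)=\infty\}.
\]

\begin{definition}[Modes of convergence]
We say that $X^n\to X$ \emph{in path space}, respectively \emph{f.d.d.}, if this holds weakly for the $\Eh$-valued processes in some embedding. We say that $X^n\to X$ \emph{in path space up to explosion} if, in some embedding, $(X^n)$ is tight in the Skorohod space over $\Eh$, and every limit point $Y$ has the law of $X$ once it is set equal to $\infty$ from time $\zeta(Y)$ on.
\end{definition}

For a regular space and an open set $D\ni\rho$, define
\begin{align*}
 C(D)&:=\inf\{\E(f):\ f\in\F_c,\ f(\rho)=1,\ f=0\text{ off }D\},\\
 \capa(\rho)&:=\inf\{\E_1(f):\ f\in\F_c,\ f(\rho)=1\}.
\end{align*}
Thus $C(F)=\lim_{L\to\infty}C(B(L))$ is the effective conductance from the root to infinity. It vanishes if and only if $X$ is recurrent. We consider the following conditions.
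\begin{itemize}
\item[(A1)] There is an embedding in which $\nu_n\to\nu$ vaguely.
\item[(A2)] $\liminf_n\inf_{x\in B_n(L)}\nu_n\{y:\,r_n(x,y)<\delta\}>0$ for all $L,\delta>0$.
\item[(A3)] $\lim_{L\to\infty}\limsup_n C_n(B_n(L))\le C(F)$.
\item[\Am] For every $\eps>0$ there are $L>0$ and open sets $D_n\ni\rho_n$ with
\[
 \nu_n(D_n\setminus B_n(L))\to0\qquad\text{and}\qquad\limsup_nC_n(D_n)\le C(F)+\eps .
\]
\item[(A4)] $\liminf_n\capa_n(\rho_n)\ge\capa(\rho)$.
\end{itemize}
Conditions (A1) and (A2) are those of \cite{ALW17}. The first is pointed Gromov-vague convergence, and the two together are Gromov-Hausdorff-vague convergence \cite{ALW16}. Under (A1) the reverse inequality in (A3) always holds, by Lemma~\ref{L:calculus}(a). So (A3) says that the conductance to infinity converges. The weaker condition \Am\ asks for the same after sets of vanishing measure have been added to the balls.

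\begin{theorem}[Invariance principle and its converse]\label{T:main}
Let $\X,\X_1,\X_2,\dots$ be regular measured resistance spaces with motions $X,X^1,X^2,\dots$, and let $X$ be irreducible.
\begin{itemize}
\item[(i)] \textup{(A1), (A2)} and \textup{(A3)} imply that $X^n\to X$ in path space up to explosion.
\item[(ii)] \textup{(A1)}, \Am\ and \textup{(A4)} imply that $X^n\to X$ f.d.d.
\item[(iii)] \textup{(A1), (A2), (A3)} and \textup{(A4)} imply that $X^n\to X$ in path space.
\end{itemize}
If $X$ is conservative, \textup{(A4)} can be left out. Moreover:
\begin{itemize}
\item[(iv)] Let $F$ have more than one point. If all the spaces are metric trees, or if $X$ is recurrent, then \textup{(i), (ii)} and \textup{(iii)} are equivalences. For arbitrary spaces, each of the three conclusions still implies those of \textup{(A3)}, \Am, \textup{(A4)} which are listed with it.
\item[(v)] For metric trees which satisfy \textup{(A1)} and \textup{(A2)}, condition \textup{(A3)} holds if and only if, for all $L>0$,
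\begin{equation}\label{e:edges}
 \lim_{\ell\to\infty}\limsup_{n\to\infty}\Sigma_n(L,\ell)=0,\qquad
 \Sigma_n(L,\ell):=\sum_{\substack{x\in B_n(L),\ z\sim x\\ r_n(x,z)>\ell}}\frac1{r_n(x,z)} .
\end{equation}
Here $z\sim x$ means that $x$ and $z$ are joined by an edge, i.e., that no third point lies between them.
\end{itemize}
\end{theorem}

\begin{remark}[Comparison]
The edge condition (A0) of \cite{ALW17} says that the sum in \eqref{e:edges} is empty for large $\ell$ and $n$. The diameter bound of \cite{ALW17} gives $C_n(B_n(L))=0$ for large $L$ and a compact limit. Croydon's non-explosion condition is (A3) with $C(F)=0$.
\end{remark}

Outside trees and recurrent limits, (A1) need not be necessary, because there may be points at bounded distance which the motion takes very long to find (Example~\ref{Ex:hidden}). For conservative limits this is the only obstruction. Given open sets $\Omega_n\subseteq F_n$ containing $\rho_n$, we say that the conditions hold \emph{on $(\Omega_n)$} if they hold with $\nu_n$ restricted to $\Omega_n$, with $B_n(L)$ replaced by $B_n(L)\cap\Omega_n$, and with $D_n\subseteq\Omega_n$.

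\begin{theorem}[Conservative limits]\label{T:cons}
In the setting of Theorem~\ref{T:main}, let $X$ be conservative and let $F$ have more than one point. Then $X^n\to X$ f.d.d.\ if and only if \textup{(A1)} and \Am\ hold on some $(\Omega_n)$. Also, $X^n\to X$ in path space if and only if \textup{(A1), (A2)} and \textup{(A3)} hold on some $(\Omega_n)$.
\end{theorem}

If $\nu$ is finite, then $(\E,\F\cap L^2(\nu))$ defines a conservative Markov process, even without regularity or local compactness (Section~\ref{Sub:domains}). It is the speed-$\nu$ motion whenever the latter is defined and conservative, for example on compact spaces.

\begin{theorem}[Finite measures]\label{T:finite}
Let $\X,\X_1,\X_2,\dots$ be arbitrary measured resistance spaces with finite measures, and let $X,X^1,X^2,\dots$ be these processes, started at the roots. If $\nu_n\to\nu$ weakly in some embedding, then $X^n\to X$ f.d.d.\ and $\nu_n(F_n)\to\nu(F)$. The converse holds if $F$ has more than one point.
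\end{theorem}

\begin{example}[Long edges]
Let $(T,r,\rho,\nu)$ be a regular metric tree with more than one point and with a conservative, possibly transient, motion. Form $T_n$ by joining $k_n\ge1$ new leaves, each of mass $b_n$, to the root by edges of length $n$. Then (A1) and (A2) hold, while (A0) and the diameter bound fail. If $D$ contains $i$ of the new leaves, then $C_n(D)=C(D\cap T)+(k_n-i)/n$. By Theorem~\ref{T:main}, $X^n\to X$ in path space if and only if $k_n/n\to0$, and $X^n\to X$ f.d.d.\ if and only if $k_n\min(b_n,1/n)\to0$.
\end{example}

The proofs in \cite{ALW17,Cro18} use an occupation time formula which expresses the Green function through the metric. That formula needs recurrence, so we work with the forms instead. Convergence of the metrics already gives convergence of the energies. What is missing is control of the supports of approximating functions. A truncation argument reduces this to a single function, the equilibrium potential of the root, and for this function it is (A3). For the converse, a one-sided substitute for the occupation time formula shows that convergence of the processes forces convergence of the resolvent densities.

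Section~\ref{S:form} collects the potential theory, and Section~\ref{S:prelim} treats functions on varying spaces. Tightness is proved in Section~\ref{S:tight}, and the limit is identified in Section~\ref{S:ident}. Section~\ref{S:converse} prepares the converse. The theorems are proved in Section~\ref{S:proof}. Section~\ref{S:examples} contains examples and comments on the literature.

\section{The speed-$\nu$ motion and its resolvent density}\label{S:form}

In this section we work on one measured resistance space. We recall standard facts and then prove an inequality for the resolvent density.

\subsection{The set-up}
Let $V_k$ be increasing finite sets with dense union. By \cite[Section~2.3]{Kig01} there are electrical networks on the $V_k$ whose energies increase to $\E$, and a continuous function belongs to $\F$ if and only if its network energies are bounded. Hence $\F$ is a lattice and, for non-decreasing $1$-Lipschitz $\varphi$,
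\begin{equation}\label{e:markov}
 \E(\varphi\circ f)\le\E(f,\varphi\circ f)\le\E(f),\qquad \E(f\wedge g)\le\E(f)+\E(g).
\end{equation}
In particular $\E(f^+)\le\E(f,f^+)$, and the same holds for $\E_1$.

By the Riesz theorem and polarization, the non-negative bounded function
$g_y(x):=\frac12(r(\rho,x)+r(\rho,y)-r(x,y))$
lies in $\F$ and satisfies
\begin{equation}\label{e:repr}
 \E(f,g_y)=f(y)-f(\rho),\qquad f\in\F .
\end{equation}
So the \emph{elementary} functions $a_0+\sum_{i=1}^ka_ig_{y_i}$ are dense in $\F$. As in every reproducing kernel Hilbert space, a function $f$ lies in $\F$ and has $\E(f)\le c$ if and only if
\begin{equation}\label{e:rkhs}
 \Big(\sum_ia_i\big(f(y_i)-f(\rho)\big)\Big)^2\le c\sum_{i,j}a_ia_jg_{y_i}(y_j)
\end{equation}
for all finite families $(a_i,y_i)$. Pointwise convergence with bounded energy therefore implies weak convergence with respect to $\E$.

On a metric tree, $\E(f)=\int|\nabla f|^2d\lambda$, with the length measure and the gradient of \cite[Section~2.1]{ALW17}. An edge $\{x,z\}$ contributes $(f(x)-f(z))^2/r(x,z)$. If $V_k$ contains its branch points, the network on $V_k$ has conductance $1/r(x,z)$ between neighbours. The number $g_y(x)$ is the height of the branch point of $\rho,x,y$.

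\subsection{Domains}\label{Sub:domains}
Averaging over the unit ball around $x$ gives
\begin{equation}\label{e:eval}
 |f(x)|\le\E(f)^{1/2}+\nu\{y:\,r(x,y)<1\}^{-1/2}\,\|f\|_{L^2(\nu)} .
\end{equation}
So $(\F\cap L^2(\nu),\E_1)$ is a Hilbert space with continuous point evaluations. By a \emph{domain} $\HH$ we mean a closed subspace of one of the following two kinds.

\step{First kind.} The space is regular, $G\ni\rho$ is open, and $\HH=\D(G):=\{f\in\D:\,f=0\text{ off }G\}$. The functions in $\F_c$ with support in $G$ are dense in $\D(G)$. The associated process is $X$ killed at its exit time $\sigma_G$ from $G$ \cite[Section~4.4]{FOT11}. Points have positive capacity \cite[Chapter~9]{Kig12}, so the statements of \cite{FOT11} which hold quasi-everywhere hold everywhere. By quasi-left continuity, $X$ has no fixed jump times and is bounded on compact intervals before its lifetime.

\step{Second kind.} The measure $\nu$ is finite and $\HH=\F\cap L^2(\nu)$. This vector lattice contains the constants and countably many $g_y$ which separate points. So it is dense in $L^2(\nu)$, and it is a Dirichlet space. For $t>0$ its semigroup $P_t$ maps $L^2(\nu)$ boundedly into $\HH$, preserves positivity and fixes $\one$. By \eqref{e:eval}, the maps $\psi\mapsto P_t\psi(x)$ define a Markov transition function. This gives the process in Theorem~\ref{T:finite}.

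\smallskip
Every domain is a lattice and has the \emph{ideal property}: if $f\in\F$, $h\in\HH$ and $0\le f\le h$, then $f\in\HH$. For the first kind, take $h_k\in\F_c$ with $h_k\to h$ and note that $f\wedge h_k^+\to f$ pointwise with bounded $\E_1$-norm.

Let $u(x,y)$ be the reproducing kernel of $(\HH,\E_1)$. It is symmetric, continuous and non-negative, and it is the density of the resolvent $U=\int_0^\infty e^{-t}P_t\,dt$. We abbreviate $u(x):=u(\rho,x)$. Then $\E_1(u)=u(\rho)>0$ and
\begin{equation}\label{e:diag}
 u(x,x)^{1/2}\le u(\rho)^{1/2}+r(\rho,x)^{1/2}.
\end{equation}
For $\HH=\D(G)$, the probabilistic form of the equilibrium potential \cite[Section~4.2]{FOT11} gives
\begin{equation}\label{e:hit}
 u(x)=u(x,x)\,\Ex^\rho\big[e^{-\tau_x};\,\tau_x<\sigma_G\big],
\end{equation}
where $\tau_x$ is the hitting time of $x$. For $\HH=\D$ we have $\capa(\rho)=1/u(\rho)$, and $X$ is irreducible if and only if $u>0$ everywhere.

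\subsection{A one-sided Green formula}
The next inequality holds also for test functions outside the domain.

\begin{lemma}[Green inequality]\label{L:green}
For every domain, every $x\in F$ and every non-negative $g\in\F$,
\[
 \E\big(u(x,\cdot),g\big)+\int u(x,y)g(y)\,\nu(dy)\le g(x).
\]
\end{lemma}

\begin{proof}
Put $v:=u(x,\cdot)$ and $w:=(g-Kv)^+$ for $K>0$. Then $g-w=g\wedge Kv\in\HH$, so
\[
 \E(v,g)-\E(v,w)+\int v\,(g\wedge Kv)\,d\nu\le g(x).
\]
By \eqref{e:markov}, $K\E(v,w)=\E(g,w)-\E(g-Kv,w)\le\E(g,w)-\E(w)\le\frac14\E(g)$. Let $K\to\infty$.
\end{proof}

\begin{cor}\label{C:green}
\textup{(a)} For every domain, $u(y)<u(\rho)$ whenever $y\ne\rho$.

\textup{(b)} If the space is regular and $X$ is conservative, then $\D=\F\cap L^2(\nu)$.
\end{cor}

\begin{proof}
(a) Taking $g=g_y$ gives $u(\rho)-u(y)\ge\int ug_y\,d\nu$. The integral is positive if $u(y)>0$.

(b) Let $g\in\F\cap L^2(\nu)$ with $0\le g\le1$. Apply the lemma to $g$ and to $1-g$, and use $U\one=\one$. This gives $\E_1(u(x,\cdot),g)=g(x)$ for all $x$. So $g$ equals its orthogonal projection onto $\D$. Such functions span a dense subspace.
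\end{proof}

\begin{lemma}[Irreducibility]\label{L:irred}
We have $u>0$ everywhere if $\HH$ is of the second kind. The same holds for $\HH=\D$ if $X$ is recurrent or $F$ is a metric tree.
\end{lemma}

\begin{proof}
Put $A:=\{u>0\}$. For $0\le f\in\HH$ and $w:=(f-Ku)^+$,
\[
 \E_1(f-w,w)=\E_1(f-Ku,w)-\E_1(w)+Kw(\rho)\ge0 .
\]
Hence $\E_1(f-w)+\E_1(w)\le\E_1(f)$. Letting $K\to\infty$, we find that $f\one_A$ and $f\one_{A^c}$ lie in $\F$, and that
\begin{equation}\label{e:split}
 \E(f\one_A)+\E(f\one_{A^c})\le\E(f).
\end{equation}
Suppose that $y\notin A$. Then $f(\rho)^2\le r(\rho,y)\E(f)$ for all such $f$. This is impossible if $\one\in\HH$ or $C(F)=0$.

On a tree, choose $f$ positive on the interval $[\rho,y]$. Since $f\one_A$ is continuous, $A\cap[\rho,y]$ is open and closed in $[\rho,y]$. So there is an edge with endpoints $a\in A$ and $b\notin A$ in this interval. The network approximation gives $\E(f\one_A,f\one_{A^c})\le-f(a)f(b)/r(a,b)<0$, contrary to \eqref{e:split}.
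\end{proof}

\section{Preliminaries on functions on varying spaces}\label{S:prelim}

In this section we fix an embedding in which
\begin{equation}\label{e:approx}
 \text{every $x\in F$ is the limit of a sequence $x_n\in F_n$.}
\end{equation}
We first compare the energies, which involves no measures, and then the semigroups.

\subsection{Weak and strong convergence}
For $f_n\in\F_n$ we write $f_n\wto f$, and speak of \emph{weak} convergence, if $\sup_n\E^n(f_n)<\infty$ and $f_n(x_n)\to f(x)$ whenever $F_n\ni x_n\to x\in F$. The convergence is \emph{strong} if also $\E^n(f_n)\to\E(f)$. Functions of bounded energy are uniformly $\frac12$-H\"older continuous. So it suffices to test one sequence $(x_n)$ for each $x$ in a countable dense set, and diagonal arguments are available.

\begin{lemma}[Convergence of energies]\label{L:calculus}\hfill
\begin{itemize}
\item[(a)] If $\E^n(f_n)$ and $f_n(\rho_n)$ are bounded, a subsequence converges weakly. If $f_n\wto f$, then $f\in\F$ and $\E(f)\le\liminf_n\E^n(f_n)$.
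\item[(b)] Every $f\in\F$ is a strong limit. If $f_n\to f$ strongly and $h_n\wto h$, then $\E^n(f_n,h_n)\to\E(f,h)$. In particular, strong convergence is preserved by linear combinations.
\item[(c)] If $f_n\to f$ and $h_n\to h$ strongly and $f\le h$, then $f_n\wedge h_n\to f$ and $f_n\vee h_n\to h$ strongly.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use a diagonal argument, and pass to the limit in \eqref{e:rkhs}.

(b) For an elementary function $p=a_0+\sum a_ig_{y_i}$, choose $y_i^n\to y_i$ and put $p_n:=a_0+\sum a_ig^n_{y_i^n}$. By \eqref{e:repr}, $p_n\to p$ strongly, and $\E^n(p_n,h_n)\to\E(p,h)$ whenever $h_n\wto h$. Thus, if $f_n\to f$ strongly,
\begin{equation}\label{e:elem}
 \E^n(f_n-p_n)\to\E(f-p).
\end{equation}
Both claims now follow from the density of the elementary functions, the first by a diagonal argument.

(c) Put $v_n:=f_n-h_n$. Then $v_n$ converges strongly and $v_n^+\wto0$. By \eqref{e:markov} and (b), $\E^n(v_n^+)\le\E^n(v_n,v_n^+)\to0$. Finally, $f_n\wedge h_n=f_n-v_n^+$ and $f_n\vee h_n=h_n+v_n^+$.
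\end{proof}

Suppose that measures $\mu_n$ on $F_n$ converge vaguely to a boundedly finite measure $\mu$ on $F$, and that $f_n\wto f$. Let $\Theta\colon\R\to\R$ be measurable, locally bounded, and continuous at $f(x)$ for $\mu$-almost every $x$. The $f_n$ are uniformly bounded on bounded sets, so the extended continuous mapping theorem \cite[Theorem~4.27]{Kal02} gives
\begin{equation}\label{e:cmt}
 \Theta(f_n)\,\mu_n\to\Theta(f)\,\mu\quad\text{vaguely.}
\end{equation}
For $\Theta\ge0$ it follows that $\liminf_n\int\Theta(f_n)\,d\mu_n\ge\int\Theta(f)\,d\mu$. If $\mu_n\to\mu$ weakly and $\Theta$ is bounded, the convergence in \eqref{e:cmt} is weak. The same statements hold on $E^2$.

\subsection{Convergence of semigroups}\label{Sub:mosco}
We call $(f_n)$ a \emph{recovery sequence} for $f\in\F\cap L^2(\nu)$ if $f_n\to f$ strongly and $\limsup_n\|f_n\|_{L^2(\nu_n)}\le\|f\|_{L^2(\nu)}$.

Let $\Omega_n\ni\rho_n$ be open sets such that the restrictions $\mu_n$ of $\nu_n$ to $\Omega_n$ converge vaguely to $\nu$. Let $\HH$ and $\HH_n$ be domains, where the elements of $\HH_n$ vanish off $\Omega_n$. By \eqref{e:eval} and Lemma~\ref{L:calculus}(a), $u_n(\rho_n)$ is bounded, and every $\E_1^n$-bounded sequence $h_n\in\HH_n$ has weakly convergent subsequences. By \eqref{e:cmt}, their limits lie in $\F\cap L^2(\nu)$. The following is a version of the theorem of Mosco \cite{Mos94} and Kuwae and Shioya \cite{KS03}, for a fixed starting point.

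\begin{proposition}[Semigroup convergence]\label{P:mosco}
Assume the following.
\begin{itemize}
\item[(M1)] The $f\in\HH$ which have a recovery sequence $f_n\in\HH_n$ span a dense subspace of $\HH$.
\item[(M2)] Every subsequential weak limit of an $\E^n_1$-bounded sequence $h_n\in\HH_n$ lies in $\HH$.
\end{itemize}
Then, for all $t_1,\dots,t_k>0$ and $\phi_1,\dots,\phi_k\in\Cbs$,
\[
 P^n_{t_1}\big(\phi_1P^n_{t_2}(\phi_2\cdots P^n_{t_k}\phi_k)\big)(\rho_n)\to P_{t_1}\big(\phi_1P_{t_2}(\phi_2\cdots P_{t_k}\phi_k)\big)(\rho).
\]
\end{proposition}

\begin{proof}
Say that $\psi_n\to\psi$ \emph{in $L^2$} if for every $\eps>0$ there is $\phi\in\Cbs$ with $\|\psi-\phi\|_{L^2(\nu)}<\eps$ and $\limsup_n\|\psi_n-\phi\|_{L^2(\mu_n)}<\eps$. This notion is preserved by linear combinations and by multiplication with elements of $\Cbs$. Expanding the square and using \eqref{e:cmt} shows that recovery sequences converge in $L^2$.

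Let $h_n\in\HH_n$ be $\E_1^n$-bounded with $h_n\wto h$. If $\psi_n\to\psi$ in $L^2$, then $\int\psi_nh_n\,d\mu_n\to\int\psi h\,d\nu$, again by \eqref{e:cmt}. With Lemma~\ref{L:calculus}(b) we get, for every recovery sequence $(f_n)$,
\begin{equation}\label{e:pair}
 \E^n_1(f_n,h_n)\to\E_1(f,h).
\end{equation}
Neither (M1) nor (M2) has been used so far.

Let $\psi_n\to\psi$ in $L^2$ and put $w_n:=U^n\psi_n$. Then $\E^n_1(w_n)\le\|\psi_n\|^2_{L^2(\mu_n)}$. Any subsequential weak limit $w$ lies in $\HH$ by (M2). By \eqref{e:pair} and (M1), it satisfies $\E_1(w,f)=\int\psi f\,d\nu$ for all $f\in\HH$. Hence $w_n\wto U\psi$, and
\[
 \E^n_1(w_n)=\int\psi_nw_n\,d\mu_n\to\int\psi\,U\psi\,d\nu=\E_1(U\psi).
\]
Both summands of $\E_1$ are lower semicontinuous, so both converge. Thus $(U^n\psi_n)$ is a recovery sequence for $U\psi$.

By iteration, $q(U^n)\psi_n\to q(U)\psi$ in $L^2$ for polynomials $q$. The operators are self-adjoint with spectrum in $[0,1]$, so this extends to continuous $q$. Take $q(s)=s^{-1}e^{t-t/s}$ with $q(0)=0$, so that $P_t=Uq(U)$. Then $(P^n_t\psi_n)$ is a recovery sequence for $P_t\psi$. It therefore converges in $L^2$ and at the root. Induction on $k$ completes the proof.
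\end{proof}

\section{Tightness}\label{S:tight}

Throughout this section and the next, the spaces are regular, $X$ is irreducible, and all conditions are meant on given open sets $(\Omega_n)$. We assume (A1) and use its embedding, for which \eqref{e:approx} holds because $\nu$ has full support. Here $X^n$ denotes the motion killed on leaving $\Omega_n$, and $u_n$ is the kernel of $\D_n(\Omega_n)$. For Theorem~\ref{T:main} one takes $\Omega_n=F_n$. Our goal in this section is the following.

\begin{proposition}[Tightness]\label{P:tight}
Under \textup{(A1), (A2)} and \textup{(A3)}, the sequence $(X^n)$ is tight in the Skorohod space over $\Eh$.
\end{proposition}

Given (A1), condition (A2) is equivalent to
\begin{equation}\label{e:K}
 \sup\{d(x,F):\ x\in B_n(L)\cap\Omega_n\}\to0\qquad\text{for all }L.
\end{equation}
Indeed, bounded sets at positive distance from $F$ have vanishing $\mu_n$-mass, so (A2) implies \eqref{e:K}. Under \eqref{e:K}, every bounded sequence $x_n\in\Omega_n$ has a subsequence converging to a point of $F$, and (A2) follows from the full support of $\nu$. The same compactness shows that if $f_n\wto f$ and $\phi$ is a continuous extension of $f$ to $E$, then $f_n-\phi\to0$ uniformly on $B_n(L)\cap\Omega_n$.

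The conductance conditions enter through the next lemma.

\begin{lemma}[Recovery sequences]\label{L:recovery}
Let $0\le f\in\F_c$.
\begin{itemize}
\item[(a)] Under \textup{(A1)} and \Am, $f$ has a recovery sequence $f_n\in\D_n(\Omega_n)$ with $0\le f_n\le\|f\|_\infty$.
\item[(b)] Under \textup{(A1), (A2)} and \textup{(A3)}, if $0\le\phi\in\Cbs$ extends $f$, we can in addition achieve $\sup_{\Omega_n}|f_n-\phi|\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{1. The equilibrium potential.} Let $\mathcal A$ be the energy closure of $\{g\in\F_c:\,g(\rho)=1\}$ in $\{g\in\F:\,g(\rho)=1\}$. Let $h$ be the element of least energy in this affine space. Then $\E(h)=C(F)$ and
\begin{equation}\label{e:pyth}
 \E(g-h)=\E(g)-C(F),\qquad g\in\mathcal A .
\end{equation}
Moreover, $\E(h,w)=0$ for all $w\in\D$ with $w(\rho)=0$. We have $h\ge0$, because a minimizing sequence can be chosen non-negative.

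Put $e:=u/u(\rho)$ and $w:=(e-h)^+$. Then $w\in\D$ and $w(\rho)=0$, so
\[
 \E(w)\le\E(e-h,w)=\E(e,w)=-\int ew\,d\nu\le0 .
\]
Hence $h\ge e>0$ everywhere.

\step{2. Approximating $h$.} For $k\in\N$, let $L_k$ and $D^k_n$ be given by \Am\ for $\eps=1/k$. In case (b) take $D_n^k=B_n(L_k)\cap\Omega_n$. Choose compactly supported $h^k_n\in\F_n$, vanishing off $D_n^k$, such that
\[
 0\le h_n^k\le1,\qquad h^k_n(\rho_n)=1,\qquad\limsup_n\E^n(h^k_n)\le C(F)+1/k .
\]
Since $\nu_n(D_n^k\setminus B_n(L_k))\to0$, \eqref{e:cmt} shows that every subsequential weak limit of $(h^k_n)_n$ vanishes off $\Bc(L_k)$. So the limit lies in $\mathcal A$, and \eqref{e:pyth} gives
\[
 \limsup_n|h_n^k(x_n)-h(x)|\le\big(r(\rho,x)/k\big)^{1/2}\qquad\text{if }x_n\to x\in F.
\]
Consequently $h_n:=h_n^{k(n)}\to h$ strongly whenever $k(n)\to\infty$ slowly enough.

\step{3. Truncation.} By Lemma~\ref{L:calculus}(b,c) there are $\tilde f_n\to f$ strongly with $0\le\tilde f_n\le\|f\|_\infty$. For each fixed $k$, \eqref{e:cmt} and the choice of $D_n^k$ give
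\[
 \limsup_n\int_{D^k_n}\tilde f_n^{\,2}\,d\nu_n\le\int f^2\,d\nu .
\]
In case (b) we also have $\sup_{D_n^k}|\tilde f_n-\phi|\to0$. Let $k(n)\to\infty$ so slowly that these statements remain true with $k=k(n)$, and that Step~2 applies.

As $f$ has compact support and $h>0$, there is $K$ with $f\le Kh$. Put $f_n:=\tilde f_n\wedge Kh_n$. This function has compact support and vanishes off $D_n^{k(n)}$. By Lemma~\ref{L:calculus}(c), $f_n\to f$ strongly. This proves (a).

In case (b), $0\le f_n\le\phi+o(1)$ uniformly. Also, $f_n-\phi\to0$ uniformly on the part of $\Omega_n$ in a ball containing $\supp\phi$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:tight}]
By \eqref{e:K} and the Heine-Borel property, $Z:=F\cup\bigcup_n\overline{\Omega_n}\cup\{\infty\}$ is a compact subset of $\Eh$. We verify Aldous' criterion \cite[Theorems~16.10 and 16.11]{Kal02}: for stopping times $\theta_n\le T-1$ and numbers $\delta_n\in(0,1)$ tending to $0$, the distance in $Z$ between $X^n_{\theta_n}$ and $X^n_{\theta_n+\delta_n}$ tends to $0$ in probability.

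Write $\Delta_n\phi:=\phi(X^n_{\theta_n+\delta_n})-\phi(X^n_{\theta_n})$, and let $\mathcal G_n$ be the $\sigma$-field of the past at time $\theta_n$. It suffices to prove that
\begin{equation}\label{e:aldous}
 \Ex\big|\Ex[\Delta_n\phi\mid\mathcal G_n]\big|\to0\qquad\text{for }0\le\phi\in\Cbs .
\end{equation}
Indeed, the identity $(\Delta_n\phi)^2=\Delta_n(\phi^2)-2\phi(X^n_{\theta_n})\Delta_n\phi$ then gives $\Delta_n\phi\to0$ in $L^2$, and these $\phi$ separate the points of the compact set $Z$.

Fix $\eps>0$, and choose $0\le f\in\F_c$ with $|f-\phi|\le\eps$ on $F$. Let $f_n$ be given by Lemma~\ref{L:recovery}(b), for some extension of $f$. By \eqref{e:K}, $\limsup_n\sup_{\Omega_n}|f_n-\phi|\le\eps$. For $\alpha\ge1$, let $U^n_\alpha$ be the $\alpha$-resolvent of $X^n$, and put
\[
 w_n:=\alpha U^n_\alpha f_n,\qquad v_n:=f_n-w_n .
\]
Then $|v_n|\le\|f\|_\infty$ and
\[
 \E^n(v_n)+\alpha\|v_n\|_{L^2(\nu_n)}^2=\E^n(f_n,v_n)\le\E^n(f_n).
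\]
By Lemma~\ref{L:calculus}, $\limsup_n\E^n(f_n,v_n)=\E(f,v^\alpha)$ for some subsequential weak limit $v^\alpha$ of $(v_n)$. This limit satisfies $\E(v^\alpha)+\alpha\|v^\alpha\|_{L^2(\nu)}^2\le\E(f)$. As $\alpha\to\infty$, the functions $v^\alpha$ therefore tend to $0$ in $L^2(\nu)$ and weakly in $\F\cap L^2(\nu)$. Hence $\E(f,v^\alpha)\to0$, and so
\[
 \lim_{\alpha\to\infty}\limsup_n\E^n_1(v_n)=0 .
\]

Let $\tau$ be the hitting time of the open set $\{|v_n|>\eps\}$. Its equilibrium potential $x\mapsto\Ex^x[e^{-\tau}]$ has $\E^n_1$-energy at most $\eps^{-2}\E_1^n(v_n)$. Evaluating at the root gives
\[
 \P\Big\{\sup_{t\le T}|v_n(X^n_t)|>\eps\Big\}\le e^T\eps^{-1}\big(u_n(\rho_n)\,\E^n_1(v_n)\big)^{1/2}.
\]
Since $u_n(\rho_n)$ is bounded, we can fix $\alpha$ with $\limsup_n\Ex\sup_{t\le T}|v_n(X^n_t)|\le2\eps$.

Finally, $w_n(X^n_t)+\alpha\int_0^tv_n(X^n_s)\,ds$ is a martingale, so $|\Ex[\Delta_nw_n\mid\mathcal G_n]|\le\alpha\|f\|_\infty\delta_n$. Writing $\phi=(\phi-f_n)+v_n+w_n$, we see that the upper limit in \eqref{e:aldous} is at most $6\eps$.
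\end{proof}

\section{Identifying the limit}\label{S:ident}

We keep the conventions of Section~\ref{S:tight}. We apply Proposition~\ref{P:mosco} twice, first to the whole space and then to bounded open subsets.

\subsection{The finite dimensional distributions}

\begin{proposition}[F.d.d.\ convergence]\label{P:fdd}
Assume \textup{(A1)} and \Am. If $X$ is conservative, or if $\Omega_n=F_n$ and \textup{(A4)} holds, then $X^n\to X$ f.d.d.
\end{proposition}

\begin{proof}
The constants and $\Cbs$ span a uniformly dense subspace of $\mathcal C_b(\Eh)$. So it suffices to check (M1) and (M2) for $\HH_n=\D_n(\Omega_n)$ and $\HH=\D$. Lemma~\ref{L:recovery}(a) gives (M1). If $X$ is conservative, (M2) follows from Corollary~\ref{C:green}(b).

Now assume (A4). Let $x_n\to x\in F$. By \eqref{e:diag}, the functions $u_n(x_n,\cdot)$ are $\E^n_1$-bounded. Let $v\ge0$ be a subsequential weak limit. By \eqref{e:pair} and (M1), $\E_1(v,f)=f(x)$ for all $f\in\D$. So $\kappa:=v-u(x,\cdot)$ is $\E_1$-orthogonal to $\D$.

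Since $(-\kappa)^+\le u(x,\cdot)$, we have $(-\kappa)^+\in\D$ and $\E_1((-\kappa)^+)\le\E_1(-\kappa,(-\kappa)^+)=0$. Thus $\kappa\ge0$. For $y\in F$, put $a:=\kappa(y)/u(y,y)$ and $w:=(au(y,\cdot)-\kappa)^+\in\D$. Then
\[
 \E_1(w)\le\E_1\big(au(y,\cdot)-\kappa,w\big)=aw(y)=0 .
\]
In particular $w(\rho)=0$, that is, $\kappa(y)u(y)\le\kappa(\rho)u(y,y)$. By irreducibility, $\kappa(\rho)\le0$ therefore implies $\kappa=0$.

For $x_n=\rho_n$, condition (A4) says that $\kappa(\rho)\le0$. Hence $u_n\wto u$. For general $x_n\to x$, symmetry now gives $\kappa(\rho)=\lim_nu_n(x_n)-u(x)=0$. So $u_n(x_n,y_n)\to u(x,y)$ whenever $x_n\to x$ and $y_n\to y$.

Let $h_n\in\D_n$ with $\E^n_1(h_n)\le c$, and let $h_n\wto h$ along a subsequence. The inequalities
\[
 \Big(\sum_ia_ih_n(x_i^n)\Big)^2\le c\sum_{i,j}a_ia_ju_n(x_i^n,x_j^n)
\]
pass to the limit. So $h$ lies in the Hilbert space with reproducing kernel $u(\cdot,\cdot)$, which is $\D$. This is (M2).
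\end{proof}

\subsection{The limit up to explosion}

\begin{proposition}[Limit points]\label{P:limit}
Under \textup{(A1), (A2)} and \textup{(A3)}, $X^n\to X$ in path space up to explosion.
\end{proposition}

\begin{proof}
Write $B_E(L)$ for the open ball around $\rho$ in $E$. Fix $L$, and choose $0\le f\in\F_c$ with $f\ge1$ on $\Bc(L)$. Take $\phi$ and $f_n$ as in Lemma~\ref{L:recovery}(b), with $\supp\phi\subseteq B_E(L')$. For each $x$ in a countable dense subset of $\{f=0\}$, fix $x_n\to x$. Choose $\eps_n\to0$ such that $\eps_n\ge\sup_{\Omega_n}|f_n-\phi|$, and such that for each of these $x$ we eventually have $f_n(x_n)\le\eps_n$. Put
\[
 G:=\{f>0\},\qquad G_n:=\{f_n>\eps_n\}.
\]
By \eqref{e:K} and the choice of $\eps_n$, for large $n$,
\begin{equation}\label{e:sandwich}
 \Omega_n\cap B_E(L)\subseteq G_n\subseteq\Omega_n\cap B_E(L').
\end{equation}

We check (M1) and (M2) for $\D_n(G_n)$ and $\D(G)$. If $0\le g\in\F_c$ has support in $G$, then $g\le Kf$ for some $K$. Let $(g_n)$ be given by Lemma~\ref{L:recovery}(a). By Lemma~\ref{L:calculus}(c), $g_n\wedge K(f_n-\eps_n)^+$ is a recovery sequence for $g$, and it lies in $\D_n(G_n)$. This gives (M1). A weak limit of functions in $\D_n(G_n)$ vanishes on $\{f=0\}$, by the choice of $\eps_n$. It thus has compact support and lies in $\D(G)$. This gives (M2).

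By Proposition~\ref{P:tight}, $(X^n)$ is tight. Let $Y$ be a limit point, and let $0<t_1<\dots<t_k=t$ be times at which $Y$ is almost surely continuous. Put $\Phi(w):=\prod_i\phi_i(w_{t_i})$ with $0\le\phi_i\in\Cbs$. Proposition~\ref{P:mosco} yields
\[
 \Ex[\Phi(X^n);\,t<\sigma_{G_n}]\to\Ex[\Phi(X);\,t<\sigma_G].
\]
The maps $\Phi$ and $S_t$ are almost surely continuous at $Y$. So \eqref{e:sandwich} and the portmanteau theorem give
\[
 \Ex[\Phi(Y);\,S_t(Y)<L]\le\Ex[\Phi(X);\,t<\sigma_G]\le\Ex[\Phi(Y);\,S_t(Y)\le L'].
\]
Letting $L\to\infty$, we obtain $\Ex[\Phi(Y);\,t<\zeta(Y)]=\Ex[\Phi(X)]$. These identities determine the law of $Y$ sent to $\infty$ at time $\zeta(Y)$.
\end{proof}

\section{Recovering the spaces from the processes}\label{S:converse}

In this section nothing is assumed about convergence of the spaces. We fix an embedding and deduce analytic information from convergence of the processes.

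\subsection{Convergence of the resolvent densities}
For a domain $\HH$, put
\[
 m(dx):=u(x)\,\nu(dx),\qquad M(dx,dy):=u(x)u(x,y)\,\nu(dx)\nu(dy).
\]
These are the laws on $E$ and $E^2$ of the associated process at the first time, and at the first two times, of an independent Poisson process of rate one.

\begin{proposition}[Resolvent densities converge]\label{P:core}
For each $j\in\N$, let $\HH^j$ and $\HH^j_n$ be domains on $F$ and $F_n$. Assume that the sets $\{u^j>0\}$ cover $F$, and that each has more than one point. Assume also that $m^j_n\to m^j$ and $M^j_n\to M^j$ vaguely, for every $j$. Then \eqref{e:approx} holds, and $(u^j_n)_n$ is a recovery sequence for $u^j$, for every $j$.
\end{proposition}

\begin{proof}
Every point of $F$ lies in the support of some $m^j$, which gives \eqref{e:approx}. We fix $j$ and drop it from the notation.

\step{1. Symmetry.} Suppose that $u_n/b_n\wto v$ along a subsequence, for some constants $b_n>0$. The measures $b_n^{-1}u_n(y)M_n(dx,dy)$ are symmetric. By \eqref{e:cmt}, so is $v(y)M(dx,dy)$. Hence the continuous function $u(x)u(x,y)v(y)$ is symmetric in $x$ and $y$. Setting $x=\rho$ gives
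\begin{equation}\label{e:prop}
 v=\lambda u\quad\text{on }\{u>0\},\qquad\text{where }\lambda:=v(\rho)/u(\rho).
\end{equation}

\step{2. Boundedness.} Put $a_n:=u_n(\rho_n)=\E^n_1(u_n)$. If $a_n\to\infty$ along a subsequence, then $\E^n(u_n/a_n)\to0$, and so $u_n/a_n\wto1$. By \eqref{e:prop}, $u$ is constant on $\{u>0\}$. This contradicts Corollary~\ref{C:green}(a). So $(a_n)$ is bounded.

By the same corollary, $\nu_n\ge m_n/a_n$. Since this holds for every $j$,
\begin{equation}\label{e:mass}
 \liminf_n\nu_n(O)>0\qquad\text{for every open $O\subseteq E$ which meets $F$.}
\end{equation}

\step{3. Identification.} Let $v$ be a subsequential weak limit of $(u_n)$. If $v(y)>0$, then eventually $u_n\ge v(y)/2$ near $y$, by the H\"older bound. Then \eqref{e:mass} shows that $y$ lies in $\supp m$, which is the closure of $\{u>0\}$. Together with \eqref{e:prop}, this gives $v=\lambda u$ on all of $F$.

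Let $0\le g\in\HH$, and choose non-negative $g_n\to g$ strongly. Lemma~\ref{L:green} gives $\E^n(u_n,g_n)+\int g_n\,dm_n\le g_n(\rho_n)$. In the limit,
\[
 \lambda\,\E(u,g)+\int g\,dm\le g(\rho)=\E(u,g)+\int g\,dm .
\]
So $(\lambda-1)\E(u,g)\le0$. For $g=u$ we have $\E(u,g)>0$, because $u$ is not constant. For $g=u\wedge g_y$, where $y\ne\rho$ and $u(y)>0$, we have $\E(u,g)=-\int g\,dm<0$. Therefore $\lambda=1$, and $u_n\wto u$.

Finally,
\[
 \E^n(u_n)+\int u_n\,dm_n=u_n(\rho_n)\to u(\rho)=\E(u)+\int u\,dm .
\]
Both terms are lower semicontinuous, so both converge.
\end{proof}

\subsection{Consequences}\label{Sub:cons}
For the rest of this section the spaces are regular, $X$ is irreducible, and $F$ has more than one point. Proposition~\ref{P:core} applies in two cases.

\step{Case \textup{(F)}: $X^n\to X$ f.d.d.} Take $\HH^j=\D$ and $\HH^j_n=\D_n$ for all $j$. The hypotheses follow by integrating over time.

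\step{Case \textup{(P)}: $X^n\to X$ in path space up to explosion.} Choose $L_j\uparrow\infty$ such that $\P\{S_t(X)=L_j\}=0$ for almost every $t$. Only countably many radii are excluded by this. Take
\[
 \HH^j=\D\big(F\cap B_E(L_j)\big),\qquad\HH^j_n=\D_n\big(F_n\cap B_E(L_j)\big).
\]
The event that the exit time from $B_E(L_j)$ exceeds $t$ lies between $\{S_t<L_j\}$ and $\{S_t\le L_j\}$. Up to its explosion, every limit point of $(X^n)$ has the law of $X$. So the continuous mapping theorem and integration over time give $m_n^j\to m^j$ and $M^j_n\to M^j$. By \eqref{e:hit}, the sets $\{u^j>0\}$ increase to $F$. We discard the finitely many $j$ for which this set is a single point.

\smallskip
In both cases, for every $0\le f\in\F_c$ there are $j$ and $K$ with $f\le Ku^j$. By Proposition~\ref{P:core} and Lemma~\ref{L:calculus}(c), there are then $f_n$ with
\begin{equation}\label{e:dom}
 f_n\to f\text{ strongly},\qquad0\le f_n\le Ku^j_n .
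\end{equation}
By the ideal property, $f_n\in\HH^j_n$.

\begin{lemma}[Conductances]\label{L:cond}
In both cases, for every $\eps>0$ there are $j$, $\delta>0$, $L$ and open sets $D_n\subseteq\{u^j_n>\delta\}$, containing $\rho_n$ for large $n$, such that
\[
 \limsup_nC_n(D_n)\le C(F)+\eps\qquad\text{and}\qquad\nu_n(D_n\setminus B_n(L))\to0 .
\]
In case \textup{(P)}, moreover, $D_n\subseteq B_n(L_j+1)$ for large $n$.
\end{lemma}

\begin{proof}
Choose $0\le f\in\F_c$ with $f(\rho)=1$, and $\eta\in(0,1)$, such that $\E(f)/(1-\eta)^2\le C(F)+\eps$. Take $f_n$ as in \eqref{e:dom}, and put $D_n:=\{f_n>\eta\}$ and $\delta:=\eta/K$. Since $(f_n-\eta)^+\in\D_n(D_n)$, we have $C_n(D_n)\le\E^n(f_n)/(f_n(\rho_n)-\eta)^2$ for large $n$. This gives the first estimate.

The measures $(u^j_n)^2\nu_n=u^j_nm^j_n$ converge to $(u^j)^2\nu$ vaguely and in total mass, hence weakly. Take $\chi\in\Cbs$ with $0\le\chi\le1$ and $\chi=1$ on $\supp f$. By \eqref{e:cmt},
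\[
 \eta\delta^2\,\nu_n(D_n\setminus\supp\chi)\le\int(1-\chi)(f_n\wedge1)(u_n^j)^2\,d\nu_n\to0 .
\]
The last claim holds because in case (P) the function $u^j_n$ vanishes off $B_E(L_j)$.
\end{proof}

\begin{lemma}[Uniform positivity]\label{L:pos}
Suppose that all spaces are metric trees, or that $X$ is recurrent. In both cases \textup{(F)} and \textup{(P)}, for every $L$ there is $j$ with $\liminf_n\inf_{B_n(L)}u^j_n>0$.
\end{lemma}

\begin{proof}
It suffices to find $f$ such that the functions in \eqref{e:dom} satisfy $\liminf_n\inf_{B_n(L)}f_n\ge\frac12$. If $X$ is recurrent, take $f(\rho)=1$ and $\E(f)<1/(4L)$, and use the H\"older bound.

For trees, take $f\ge1$ on $\Bc(2L)$, and write $|x|:=r(\rho,x)$. Let $z_n\in B_n(L)$. Every subsequence has a further subsequence along which $g^n_{z_n}\wto\gamma$ for some $\gamma$. Along it,
\[
 f_n(z_n)=f_n(\rho_n)+\E^n(f_n,g^n_{z_n})\to f(\rho)+\E(f,\gamma).
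\]
By the four point condition in $F_n$, the two smallest of the numbers $\gamma(x)$, $\gamma(y)$, $g_y(x)$ coincide, for all $x,y\in F$. Fix $y$ and put $\ell:=\gamma(y)$, so that $0\le\ell\le\min(L,|y|)$. It follows that $\gamma\wedge\ell=g_y\wedge\ell$.

Let $a$ be the last point of $[\rho,y]$ with $|a|\le\ell$, and let $b$ be the first with $|b|\ge\ell$. Write $\ell=(1-s)|a|+s|b|$ with $s\in[0,1]$. The values of $g_y$ are heights of points of $[\rho,y]$, so $g_y\wedge\ell=(1-s)g_a+sg_b$. Hence
\[
 f(\rho)+\E(f,\gamma\wedge\ell)=(1-s)f(a)+sf(b)\ge\tfrac12 ,
\]
because either $|b|\le2L$ or $s\le\ell/|b|\le\frac12$. Now vary $y$ so that $\ell\to\sup\gamma$. Then $\gamma\wedge\ell\to\gamma$ pointwise with bounded energy, and so $f(\rho)+\E(f,\gamma)\ge\frac12$.
\end{proof}

\begin{lemma}[Accessible points are close to $F$]\label{L:near}
In case \textup{(P)}, for all $j$ and all $L,\delta>0$,
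\[
 \sup\{d(z,F):\ z\in B_n(L),\ u^j_n(z)>\delta\}\to0 .
\]
If $X$ is conservative, the same holds with the kernel $u_n$ of $\D_n$ in place of $u^j_n$.
\end{lemma}

\begin{proof}
Suppose that points $z_n$ of the indicated sets stay away from $F$ along a subsequence. By \eqref{e:diag} and Proposition~\ref{P:core}, $u^j_n(z_n,z_n)$ is bounded. So \eqref{e:hit} provides $T<\infty$ and $c>0$ such that, with probability at least $c$, the process $X^n$ visits $z_n$ before time $T$ and before leaving $B_E(L_j)$.

By Skorohod's representation theorem, we may assume that $X^n\to Y$ almost surely along a further subsequence. Since $Y_t\in F$ for $t<\zeta(Y)$,
\[
 \sup\{d(X^n_t,F):\ t\le T,\ S_t(X^n)\le L_j\}\to0\qquad\text{almost surely.}
\]
This is a contradiction.

If $X$ is conservative, then $X^n\to X$ in path space, so case (F) applies as well and $u_n(\rho_n)$ is bounded. The same argument works without the ball, because now $\sup_{t\le T}d(X_t^n,F)\to0$ in probability.
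\end{proof}

\section{Proofs of the theorems}\label{S:proof}

We now assemble the preceding results.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $\Omega_n=F_n$. Part (i) is Proposition~\ref{P:limit}, and part (ii) is Proposition~\ref{P:fdd}. Since (A3) implies \Am, part (iii) follows from Propositions~\ref{P:tight} and~\ref{P:fdd}. These do not need (A4) if $X$ is conservative.

(iv) We use the embedding in which the processes converge. Convergence in path space implies both (F) and (P), so it suffices to treat these two cases. In case (F), Lemma~\ref{L:cond} gives \Am, and Proposition~\ref{P:core} gives $\capa_n(\rho_n)\to\capa(\rho)$. In case (P), Lemma~\ref{L:cond} gives (A3).

Now let all spaces be trees, or let $X$ be recurrent. Given $\phi\in\Cbs$, Lemma~\ref{L:pos} provides $j$ and $\delta>0$ such that, for large $n$, $u^j_n\ge\delta$ on the part of $F_n$ in a neighbourhood of $\supp\phi$. Then also $u^j\ge\delta$ on $F\cap\supp\phi$, and by \eqref{e:cmt},
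\[
 \int\phi\,d\nu_n=\int\frac{\phi}{u^j_n\vee\delta}\,dm^j_n\to\int\frac{\phi}{u^j\vee\delta}\,dm^j=\int\phi\,d\nu .
\]
This is (A1). In case (P), Lemmas~\ref{L:pos} and~\ref{L:near} give \eqref{e:K}, and hence (A2).

(v) Assume (A3), and fix $L$ and $\eps>0$. Take $0\le f\in\F_c$ with $f\ge1$ on $\Bc(L)$, and $f_n$ as in Lemma~\ref{L:recovery}(b). There is $L'>L$ such that, for large $n$, $f_n\ge\frac34$ on $B_n(L)$ and $f_n\le\frac14$ off $B_n(L')$. Choose an elementary function $p=a_0+\sum a_ig_{y_i}$ with $\E(f-p)<\eps$, and let $p_n$ be as in \eqref{e:elem}. The function $p_n$ changes only along edges contained in some $[\rho_n,y^n_i]$.

Let $\ell>L+L'+\max_ir(\rho,y_i)$. For large $n$, along every edge counted in $\Sigma_n(L,\ell)$ the function $p_n$ is constant, while $f_n$ changes by at least $\frac12$. So \eqref{e:elem} gives
\[
 \limsup_n\Sigma_n(L,\ell)\le4\lim_n\E^n(f_n-p_n)<4\eps .
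\]
This proves \eqref{e:edges}.

Conversely, assume \eqref{e:edges}. Let $f\in\F_c$ satisfy $0\le f\le1$, $f(\rho)=1$ and $\supp f\subseteq B(L)$. Choose $f_n\to f$ strongly with $0\le f_n\le1$, and fix $\ell>0$. Let $\eps_n$ be the supremum of $f_n$ over $\Bc_n(L+\ell)\setminus B_n(L)$, or $0$ if this set is empty. By \eqref{e:K}, $\eps_n\to0$. The function $(f_n-\eps_n)^+\one_{B_n(L)}$ agrees with $(f_n-\eps_n)^+$ on $\Bc_n(L+\ell)$. Outside that ball its gradient vanishes, except on edges which start in $B_n(L)$. These edges are longer than $\ell$. Hence, for large $n$,
\[
 C_n(B_n(L))\le\frac{\E^n(f_n)+\Sigma_n(L,\ell)}{(f_n(\rho_n)-\eps_n)^2}.
\]
Letting $n\to\infty$ and then $\ell\to\infty$ gives $\limsup_nC_n(B_n(L))\le\E(f)$. Taking the infimum over $f$ yields (A3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cons}]
Suppose that the conditions hold on $(\Omega_n)$. By Propositions~\ref{P:tight} and~\ref{P:fdd}, the motions killed on leaving $\Omega_n$ converge to $X$ in the required sense. Since $X$ is conservative, $\P\{\sigma_{\Omega_n}\le t\}\to0$ for every $t$. So the motions without killing converge as well.

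Conversely, suppose that $X^n\to X$ f.d.d., and let $u_n$ and $u$ be the kernels of $\D_n$ and $\D$. Choose $\delta_k\downarrow0$ with $\nu\{u=\delta_k\}=0$. By Proposition~\ref{P:core}, we may apply \eqref{e:cmt} to $m_n$ and $u_n$ with $\Theta(s)=s^{-1}\one_{\{s>\delta_k\}}$. This gives
\[
 \one_{\{u_n>\delta_k\}}\,\nu_n\to\one_{\{u>\delta_k\}}\,\nu\qquad\text{vaguely, as }n\to\infty .
\]
The right-hand side tends to $\nu$ as $k\to\infty$, and vague convergence is metrizable. So (A1) holds on $\Omega_n:=\{u_n>\delta_{k(n)}\}$ if $k(n)\to\infty$ slowly enough. For each $\eps$, the sets $D_n$ of Lemma~\ref{L:cond} eventually lie in $\Omega_n$. This gives \Am\ on $(\Omega_n)$.

If the convergence is in path space, then case (P) applies too. By Lemma~\ref{L:near}, we can take $k(n)$ so slowly growing that also \eqref{e:K} holds. This gives (A2) on $(\Omega_n)$. Since $u_n^j\le u_n$, the sets of Lemma~\ref{L:cond} for case (P) eventually lie in $B_n(L_j+1)\cap\Omega_n$. This gives (A3) on $(\Omega_n)$.
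\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:finite}]
We use the domains of the second kind. Suppose that $\nu_n\to\nu$ weakly. Then (M2) is automatic. A bounded $f\in\F$ is a strong limit of uniformly bounded functions, and these form a recovery sequence by \eqref{e:cmt}. So (M1) holds, and Proposition~\ref{P:mosco} gives f.d.d.\ convergence.

For the converse, Lemma~\ref{L:irred} and Proposition~\ref{P:core} give $u_n\wto u>0$. For $0\le\phi\in\Cbs$ and $\delta>0$,
\[
 \liminf_n\int\phi\,d\nu_n\ge\lim_n\int\frac{\phi}{u_n\vee\delta}\,dm_n=\int\frac{\phi\,u}{u\vee\delta}\,d\nu .
\]
Letting $\delta\to0$ shows that $\liminf_n\nu_n(O)\ge\nu(O)$ for all open $O\subseteq E$. As the total masses converge, $\nu_n\to\nu$ weakly.
\end{proof}

\section{Examples and related work}\label{S:examples}

The first two examples explain the form of our statements. The third concerns Theorem~\ref{T:finite}.

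\subsection{Behaviour after explosion}
Under the hypotheses of Theorem~\ref{T:main}(i), the whole sequence need not converge in the Skorohod space over $\Eh$. The following variant of the entrance law example in \cite{ALW17} shows this. It also shows that the process $Y$ in \cite[Theorem~1(i)]{ALW17} has to be read as a subsequential limit.

\begin{example}[No limit after explosion]
Let $T$ be the rooted binary tree with unit edges, so that $C(T)=1$. Let $\nu$ have full support and total mass less than $1$. Let $T_n$ be $T$ for even $n$, and $T$ cut at height $n$ for odd $n$. Then (A0), (A1) and (A2) hold. We have $\capa_n(\rho)\ge1$ for even $n$, and $\capa_n(\rho)\le\nu(T)<1$ for odd $n$. Therefore
\[
 \Ex\int_0^\infty e^{-t}\one_{\{X^n_t=\rho\}}\,dt=\frac{\nu(\{\rho\})}{\capa_n(\rho)}
\]
does not converge. Since the root is at distance at least one from all other points, $(X^n)$ has no limit.
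\end{example}

\subsection{Points which the motion does not find}
The sets $\Omega_n$ in Theorem~\ref{T:cons} cannot always be taken to be $F_n$.

\begin{example}[Convergence without (A1)]\label{Ex:hidden}
Let $T$ be the binary tree as above, with energy $\E^T$, and let $(\xi_k)_{k\ge0}$ be a uniformly random ray from the root. If $\E^T(f)<\infty$, the Cauchy-Schwarz inequality shows that $f(\xi_k)$ has a limit $f(\xi_\infty)$ in $L^2$, and that
\begin{equation}\label{e:ray}
 \Ex\big(f(\xi_\infty)-f(\xi_k)\big)^2\le2^{-k}\E^T(f).
\end{equation}
For $n\in\N\cup\{\infty\}$, equip $F_n:=T\cup\{p\}$ with the resistance form
\[
 \E^n(f):=\E^T(f)+\Ex\big(f(p)-f(\xi_n)\big)^2 .
\]
For finite $n$, this joins the new point $p$ to each vertex of height $n$ with conductance $2^{-n}$. Equip $F:=T$ with $\E(f):=\E^T(f)+\operatorname{Var}f(\xi_\infty)$, so that $r$ is the restriction of $r_\infty$ to $T$. All spaces carry counting measure.

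By \eqref{e:ray}, these spaces have finite balls and are regular, and $r_n/r_\infty\to1$ uniformly off the diagonal. So there is an embedding in which every vertex of $T\subseteq F_n$ converges to its copy in $F$. As $\E=\E^T$ on $\F_c$, the process $X$ is the walk on $T$ with unit jump rates along the edges. It is irreducible and conservative. The process $X^n$ moves in the same way until it reaches height $n$. Hence $X^n\to X$ in path space. But $\nu_n(B_n(L))\to\nu(B(L))+1$ for almost every large $L$, so (A1) fails.
\end{example}

One case is not completely settled here. If the limit explodes and the spaces are not trees, Theorem~\ref{T:main} gives exact criteria only among sequences which satisfy (A1), for f.d.d.\ convergence, or (A1) and (A2), for the two modes of path-space convergence.

\subsection{Spaces which are not locally compact}

\begin{example}[Sampling]
Let $\X$ be any measured resistance space with $\nu(F)=1$, and let $x_1,x_2,\dots$ be independent with law $\nu$. Equip $F_n:=\{\rho,x_1,\dots,x_n\}$ with the restriction of $r$ and with the empirical measure. This defines a finite Markov chain $X^n$. Almost surely the empirical measures converge weakly to $\nu$, and then $X^n\to X$ f.d.d.\ by Theorem~\ref{T:finite}. Ultrametrics embed into trees and so are resistance metrics. The result therefore applies to the measure tree of every dust-free $\Lambda$-coalescent \cite{GPW09}. This includes the coalescents which do not come down from infinity, whose trees are not locally compact \cite{BP12}.
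\end{example}

\subsection{Earlier work}
The closest results are \cite{ALW17} and \cite{Cro18}, from which the setting and conditions (A1) and (A2) are taken. Croydon, Hambly and Kumagai \cite{CHK17} had treated resistance spaces under uniform volume doubling. Noda \cite{Nod23,Nod24} added local times and discrete-time chains, and Oishi \cite{Ois26} obtained rates of convergence. These works start from convergence of the spaces and concern recurrent limits. In the different setting of Riemannian curvature-dimension bounds, Suzuki \cite{Suz19} relates convergence of spaces and of Brownian motions in both directions.

Several tools used above are known. Resistance forms are due to Kigami \cite{Kig01,Kig12}. That convergence of compact resistance spaces gives $\Gamma$-convergence of the forms, which is the substance of Lemma~\ref{L:calculus}(a,b), appears in work of Cao \cite{Cao23}; see also \cite{CQ24}. Proposition~\ref{P:mosco} follows \cite{Mos94,KS03}. Approximating test functions by elements of the domain of the generator to prove tightness is classical \cite[Section~3.9]{EK86}.

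\end{document}
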